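\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\vp}{\varphi}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\D}{\mathfrak D}
\newcommand{\R}{\mathfrak R}
\newcommand{\Aut}{\mathcal C}
\newcommand{\Gm}{\mathcal G}
\newcommand{\Lg}{\mathcal L}
\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\sig}{\mn{sig}}
\newcommand{\Exp}{\textnormal{\textsc{ExpTime}}}

\title{Conservative Extensions in Guarded First-Order\\ and Fixpoint Logics: An Arity Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complexity of deductive conservative extensions in the guarded fragment GF and in guarded fixpoint logic $\mu$GF according to the predicates that the extension introduces. If these are unary or binary, the problem is 3\Exp-complete, with no bound on the number of variables or on the arity of the old predicates. A single new ternary predicate makes it undecidable. Both results hold over arbitrary and over finite models. For bounded width, and in particular in the two-variable fragment of $\mu$GF, the decidable case is 2\Exp-complete. Strong conservative extensions in GF have the same boundary of decidability. One transitive or equivalence guard makes the two-variable case undecidable.
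\end{abstract}

\section{Introduction}

A sentence $\vp_1\wedge\vp_2$ is a (deductive) conservative extension of $\vp_1$ if it has no new consequences in the signature of $\vp_1$. This notion makes precise when a theory or an ontology can be extended without side effects, and it is decidable for many description logics \cite{GLW,LWW}. Jung, Lutz, Martel, Schneider, and Wolter \cite{JLMSW} examined it in first-order fragments that generalize these logics. They proved undecidability for the two-variable fragment and for the guarded fragment GF, already with three variables, and 2\Exp-completeness for the two-variable guarded fragment GF$^2$. They suggested that decidability is tied to having tree models rather than models of bounded treewidth, and they asked about several extensions of GF$^2$ and about finite models. We address two questions.
\begin{enumerate}
\item Which feature of GF causes undecidability, and how much of GF can be kept without it?
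\item Does decidability survive fixed points, transitive relations, equivalence relations, and the restriction to finite models?
\end{enumerate}

Our first main result is that decidability depends on the arity of the \emph{new} predicates, those that occur in $\vp_2$ but not in $\vp_1$. The number of variables and the arity of the old predicates can be left unrestricted. The following classification holds for GF and for guarded fixpoint logic $\mu$GF, over arbitrary and over finite models (Theorem~\ref{thm:main}). Its first row is ordinary entailment and is known.
\begin{center}
\begin{tabular}{l|l|l}
admitted new predicates & in general & bounded width\\ \hline
none & 2\Exp-complete & \Exp-complete\\
some, all of arity $\le2$ & 3\Exp-complete & 2\Exp-complete\\
at least one of arity $\ge3$ & undecidable & undecidable
\end{tabular}
\end{center}
Each lower bound in the last two rows needs only one new predicate. The upper bounds even admit new predicates of any arity, as long as they do not guard more than two variables. For GF, we show that the boundary of decidability stays the same for \emph{strong} conservative extensions, where consequences may use helper predicates. This needs a separate argument because GF lacks Craig interpolation.

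Our second main result answers Question~2, which comes from \cite{JLMSW}. By the table, conservative extensions in GF$^2$ with fixed points are 2\Exp-complete, over arbitrary and over finite models. In contrast, they are undecidable in GF$^2$ with one transitive relation or one equivalence relation, even if that relation occurs only in guards.

For the upper bounds, we show that conservativity in GF depends only on the \emph{finite} models of $\vp_1$. This removes the bounded bisimulations that are the main obstacle in \cite{JLMSW}. We then define in $\mu$GF the structures that are bisimilar to a (finite) model of $\vp_2$, and obtain a (finite) satisfiability problem.

Several ideas come from earlier work. Bisimilarity to a model was expressed in the $\mu$-calculus by D'Agostino and Hollenberg \cite{DH}. For guarded logics, the special role of guard predicates in interpolation was found by Hoogland and Marx \cite{HM}, and bisimulation quantifiers were studied by D'Agostino and Lenzi \cite{DL}. Closest to our Lemma~\ref{lem:theta} are the translations of Gr\"adel, Hirsch, and Otto \cite{GHO} and of Benedikt, Bourhis, and Vanden Boom \cite{BBV}. Our summaries follow Vardi \cite{Vardi}, and our treatment of finite models follows Boja\'nczyk \cite{Boj}; see also \cite{BB}. As in \cite{GLW,JLMSW}, the lower bounds let $\vp_2$ assert a defect in a computation. The use of Ramsey theory to make colourings canonical follows \cite{BPT,BPR}. Related but different problems studied since \cite{JLMSW} include conservativity of existential rules \cite{JLM} and interpolant existence in GF, which is also 3\Exp-complete \cite{JW}.

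\section{Preliminaries}

We use predicates of positive arity and equality, but no constants or function symbols. In GF, quantifiers have the form $\exists\bar y(\alpha\wedge\psi)$ or $\forall\bar y(\alpha\to\psi)$, where the \emph{guard} $\alpha$ is an atom or an equality that contains $\bar y$ and all free variables of $\psi$. We omit guards $x=x$. The logic $\mu$GF \cite{GW} adds least and greatest fixed points $[\mathrm{fp}\,X\bar x.\psi](\bar y)$, where $X$ occurs in $\psi$ only positively and not as a guard, and $\bar x$ contains the free first-order variables of $\psi$. The fragments GF$^2$ and $\mu$GF$^2$ have two variables and arities at most two.

A \emph{signature} is a finite set of predicates, and $\sig(\vp)$ is the signature of $\vp$. The \emph{width} of an input is the least $w\ge2$ that bounds all arities and the number of free variables of every subformula.

\begin{definition}[\cite{JLMSW}]
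Let $\Lg$ be a logic, $\vp_1,\vp_2$ sentences of $\Lg$, and $\Sigma$ a signature. A \emph{witness} is an $\Lg(\Sigma)$-sentence $\psi$ such that $\vp_1\wedge\psi$ is satisfiable and $\vp_2\wedge\psi$ is not.
\begin{enumerate}
\item $\vp_1$ \emph{$\Lg(\Sigma)$-entails} $\vp_2$ if there is no witness. The sentences are \emph{$\Lg(\Sigma)$-inseparable} if this holds in both directions.
\item $\vp_1$ \emph{strongly} $\Lg(\Sigma)$-entails $\vp_2$ if it $\Lg(\Sigma')$-entails $\vp_2$ whenever $\Sigma'\cap\sig(\vp_2)\subseteq\Sigma$.
\item $\vp_1\wedge\vp_2$ is a \emph{(strong) conservative extension} of $\vp_1$ if $\vp_1$ (strongly) $\Lg(\sig(\vp_1))$-entails it.
\end{enumerate}
The \emph{finite} versions of these notions use finite satisfiability throughout.
\end{definition}

\begin{definition}
A sentence is \emph{$\Sigma$-tame} if each of its guards with more than two distinct variables uses a predicate from $\Sigma$.
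\end{definition}

In particular, a sentence is $\Sigma$-tame if its predicates outside $\Sigma$ are at most binary.

A subset of a structure is \emph{$\Sigma$-guarded} if it has at most one element or all its elements occur in one true $\Sigma$-atom. A \emph{$\Sigma$-bisimulation} is a non-empty set of partial $\Sigma$-isomorphisms between $\Sigma$-guarded sets, closed under restriction, with the following properties. For every member $f$ and every $\Sigma$-guarded set $t$ of the first structure, some member with domain $t$ agrees with $f$ where both are defined (forth). The same holds for the inverses (back). We write $\A\sim_\Sigma\B$ if there is such a bisimulation. We use three standard facts.
\begin{itemize}
\item GF has the finite model property \cite{Gr}.
\item $\mu$GF$(\Sigma)$-sentences are invariant under $\sim_\Sigma$ \cite{GW,GHO}.
\item For finite $\A$ there is a GF$(\Sigma)$-sentence $\chi_\A$ such that $\B\models\chi_\A$ iff $\B\sim_\Sigma\A$. It needs only $w$ variables if the arities in $\Sigma$ are at most $w$.
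\end{itemize}
For the last fact, let $\chi^j_{\bar a}$ describe $j$ rounds of back and forth from the guarded tuple $\bar a$. Choose $j$ such that $j+1$ rounds distinguish no more tuples of $\A$ than $j$ rounds. Then $\chi_\A$ asserts $\chi^j_{()}$ and, for each $\bar a$, that all guarded tuples satisfy $\chi^j_{\bar a}\to\chi^{j+1}_{\bar a}$.

\section{Undecidability}\label{sec:undec}

Both reductions in this section start from the same problem. A \emph{domino system} consists of a finite set $T$ of tiles, relations $H,V\subseteq T^2$, disjoint sets $\mn{First},\mn{Fin}\subseteq T$, and a tile $t_0\in\mn{First}$ without $H$-predecessor. A \emph{run} is an $H$-walk $t_0\cdots t_\ell$ with $t_\ell\in\mn{Fin}$. Its \emph{period} is the least $N$ with $t_N\notin\mn{First}$. The run is a \emph{solution} if $(t_j,t_{j+N})\in V$ for all $j\le\ell-N$. The existence of a solution is undecidable, by the usual encoding of Turing machines (Lemma~\ref{lem:tiles}).

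We use a unary predicate $T_t$ for each tile. The formula $\mn{first}(x)$ says that the tile of $x$ is in $\mn{First}$, and $\mn{bad}(x,y)$ says that the pair of tiles of $x$ and $y$ is not in $V$. We construct $\vp_1,\vp_2$ with two properties.
\begin{enumerate}
\item[(i)] If there is no solution, every $\sig(\vp_1)$-model of $\vp_1$ expands to a model of $\vp_2$.
\item[(ii)] If there is a solution, then some $\sig(\vp_1)$-sentence $\psi$ of the first-order logic in question holds in a finite model of $\vp_1$ and in no model of $\vp_1\wedge\vp_2$.
\end{enumerate}
This gives undecidability for the ordinary, the finite, and the strong version at once, also if witnesses may come from a larger logic.

\begin{theorem}\label{thm:ternary}
Let $J$ be a predicate of arity at least three. In GF and $\mu$GF, ordinary, finite, and strong conservative extensions are undecidable for three-variable GF-sentences whose only new predicate is $J$.
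\end{theorem}
\begin{proof}
We may take $J$ to be ternary, repeating the last argument otherwise. Let $S$ be binary. The sentence $\vp_1$ says that each element has exactly one tile, that some element has tile $t_0$, and that each element with a tile $t\notin\mn{Fin}$ has an $S$-successor with a tile $t'$ such that $(t,t')\in H$. Abbreviate
\[
Px:=Jxxx,\qquad D_1xy:=Jxxy,\qquad D_2xy:=Jxyy,
\]
and $\gamma(x,y):=(\mn{first}(y)\wedge D_1xy)\vee(\neg\mn{first}(y)\wedge D_2xy)$. Let $\vp_2=\alpha\vee\beta$, where
\begin{align*}
\alpha={}&\exists x\,Px\wedge\forall x\bigl(Px\to\exists y(Sxy\wedge Py)\bigr),\\
\beta={}&\exists xy\bigl(Sxy\wedge T_{t_0}x\wedge\gamma(x,y)\bigr)\wedge
\forall xy\bigl(D_1xy\to\exists z(Jxyz\wedge Syz\wedge\gamma(x,z))\bigr)\\
&\wedge\forall xy\bigl(D_2xy\to\mn{bad}(x,y)\vee\exists z(Jxyz\wedge Syz\wedge\exists y(Jxyz\wedge Sxy\wedge D_2yz))\bigr).
\end{align*}

For (i), take a model of $\vp_1$. If it has an infinite $S$-walk, we can satisfy $\alpha$. Otherwise it has an $S$-path of distinct elements $a_0,\dots,a_\ell$ that spells a run. Let $N$ be its period. Some pair $(a_j,a_{j+N})$ is bad. Let $J$ contain all triples of distinct elements, and put
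\[
D_1=\{(a_0,a_l)\mid 1\le l<N\},\qquad D_2=\{(a_l,a_{l+N})\mid l\le j\}.
\]
These three choices concern disjoint sets of triples, and they satisfy $\beta$.

For (ii), let $\A$ be an $S$-path that spells a solution $t_0\cdots t_\ell$ of period $N$, and let $\psi=\chi_\A$. In a model of $\psi$, every element is bisimilar to a unique position $j\le\ell$ of $\A$. It has tile $t_j$, and its $S$-successors have position $j+1$. So $\alpha$ fails. The first line of $\beta$ forces a $D_2$-pair with positions $(0,N)$. No pair with positions $(j,j+N)$ is bad, so the second line forces such a $D_2$-pair for every $j$. This is impossible.
\end{proof}

\begin{theorem}\label{thm:trans}
Extend GF$^{\,2}$ with one binary predicate $E$ that occurs only in guards and must be interpreted as a transitive relation. Then conservative extensions are undecidable, over arbitrary and over finite models, even if all new predicates are unary. The same holds if $E$ must be an equivalence relation.
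\end{theorem}
\begin{proof}
Write $\Diamond\chi(x)$ for $\exists y(Exy\wedge Sxy\wedge\chi(y))$. Take $\vp_1$ as before, now demanding $(E\cap S)$-successors, and add $\forall xy(Exy\to(Uxy\to\neg\mn{bad}(x,y)))$ for a binary predicate $U$. With new unary predicates $P,X,Y$, let
\begin{align*}
\vp_2&=\alpha\vee\bigl(\forall xy(Exy\to\neg(Uxy\wedge Xx\wedge Yy))\wedge(\beta_1\vee\beta_2)\bigr),\\
\alpha&=\exists x\,Px\wedge\forall x(Px\to\Diamond P(x)),\\
\beta_1&=\exists x(T_{t_0}x\wedge Xx\wedge Px)\wedge\forall x\bigl(Px\to\Diamond((\mn{first}\wedge P)\vee(\neg\mn{first}\wedge Y))(x)\bigr),\\
\beta_2&=\exists xy(Exy\wedge Uxy\wedge\Diamond X(x)\wedge\Diamond Y(y)).
\end{align*}

For (i), either we can satisfy $\alpha$, or there is an $(E\cap S)$-path $a_0,\dots,a_\ell$ that spells a run of some period $N$. The run is not a solution, so there is a least $j$ with $(a_j,a_{j+N})\notin E\cap U$. Put $X=\{a_j\}$, $Y=\{a_{j+N}\}$, and $P=\{a_0,\dots,a_{N-1}\}$. The universal conjunct holds. So does $\beta_1$ if $j=0$, and $\beta_2$ if $j>0$.

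For (ii), let $\A$ be the $S$-path $0,\dots,\ell$ that spells a solution, with $E$ total and $U=\{(j,j+N)\mid j\le\ell-N\}$. Let $\pi_j=\Diamond^{\ell-j}\top\wedge\neg\Diamond^{\ell-j+1}\top$. Let $\eta_{jl}(x,y)$ say that $x=y$, $Sxy$, and $Uxy$ have the same truth values as at $(j,l)$ in $\A$. Then $\A$ satisfies $\vp_1$ and
\begin{align*}
\psi={}&\forall x\Bigl(\bigvee_j(\pi_j(x)\wedge T_{t_j}x)\wedge\bigwedge_j\exists y(Exy\wedge\pi_j(y))\Bigr)\\
&\wedge\forall xy\Bigl(Exy\to\bigwedge_{j,l}(\pi_j(x)\wedge\pi_l(y)\to\eta_{jl}(x,y))\Bigr).
\end{align*}
Consider a model of $\vp_1\wedge\psi$ in which $E$ is transitive. If $Eab$ and $\pi_j(a)$, then $Ebc$ and $\pi_j(c)$ for some $c$. Hence $Eac$, and $\eta_{jj}$ gives $c=a$. So $E$ is symmetric and serial, thus an equivalence, and each class is isomorphic to $\A$. Therefore $\alpha$ fails. Each of $\beta_1,\beta_2$ puts $X$ at some position $j$ and $Y$ at position $j+N$ of one class, which violates the universal conjunct of $\vp_2$.
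\end{proof}

\section{Characterizations}\label{sec:char}

We now show that, for tame sentences, bisimilarity to a model is definable in $\mu$GF. It is convenient to represent sentences as automata.

An \emph{automaton} $\Aut$ over a signature $\sigma$ has finitely many states. Each state $q$ has an argument list $\bar x$, a priority $\Omega(q)\ge0$, and a \emph{rule} $\delta_q(\bar x)$. The rule is a literal, a conjunction or disjunction of state atoms $p(\bar z)$, or a guarded quantification $\exists\bar y(\alpha\wedge p(\bar z))$ or $\forall\bar y(\alpha\to p(\bar z))$ whose guard contains $\bar x\bar y$. The initial state $q_0$ has no arguments. The automaton has width $w$ if all arities, and the number of variables in each rule, are at most $w$.

On a structure, the rules define the usual evaluation game with positions $q(\bar a)$. Verifier moves at disjunctions and existential quantifiers and wins at true literals. She wins an infinite play if the largest priority seen infinitely often is even. A player who cannot move loses. We write $\B\models\Aut$ if Verifier wins from $q_0$. She has a single positional strategy that wins from all her winning positions \cite{EJ}.

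A $\mu$GF-sentence yields an equivalent automaton of polynomial size with the same width and guards, whose states are the subformulas of its negation normal form \cite{GW}. Conversely, an automaton is a system of nested simultaneous fixed points. By the Beki\'c principle it is equivalent to a $\mu$GF-sentence with $w$ variables (see \cite{GHO,BBV}). Automata are complemented by dualizing the rules and shifting the priorities.

\paragraph{Mosaics.}
A \emph{summary} is a finite graph whose edges are labelled by priorities or $0$, such that
\begin{itemize}
\item every vertex has a loop labelled $0$, and no loop has an odd label;
\item $u\xrightarrow{c}v\xrightarrow{e}u'$ implies $u\xrightarrow{\max(c,e)}u'$.
\end{itemize}
A \emph{trace} along a sequence $G_0,G_1,\dots$ of summaries is a path whose $j$-th edge lies in $G_j$. An infinite path is \emph{odd} if the largest label that occurs infinitely often is odd. An infinite sequence of summaries is \emph{good} if no suffix carries an odd trace. It is \emph{two-way good} if it is good and remains so when all edges are reversed.

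Fix an automaton $\Aut$ of width $w$. A \emph{mosaic} on a set $s$ with $0\le|s|\le w$ consists of a $\sigma$-structure on $s$ and a summary. The vertices of the summary are called \emph{claims} and are positions of the evaluation game on this structure. For every claim $u=q(\bar a)$ we require:
\begin{itemize}
\item if $\delta_q$ is a literal, then it is true of $\bar a$;
\item if $\delta_q$ is conjunctive or universal, then every move from $u$ is an edge labelled $\Omega(q)$;
\item if $\delta_q$ is disjunctive, then some move from $u$ is such an edge.
\end{itemize}
A claim with an existential rule is a \emph{demand}. The mosaic \emph{meets} it if some move from it is an edge labelled $\Omega(q)$. For $t\subseteq s$, the restriction $m|t$ keeps the atoms and claims over $t$ and the edges between these claims. It is again a mosaic, and we say that $m$ \emph{extends} it.

A model $\B$ of $\Aut$ with a positional winning strategy gives \emph{canonical mosaics} $m_\B(s)$. Their claims are the winning positions over $s$. There is an edge $u\xrightarrow{c}v$ if some finite play from $u$ to $v$ follows the strategy and has largest priority $c$, not counting its last position. For the empty play, $c=0$. Canonical mosaics commute with restriction. A demand is met in $m_\B(t)$, where $t$ is the set of elements of the guard chosen by the strategy.

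Every sequence of canonical mosaics is good, because an odd trace would give a lost play. If $\B$ is finite, the sequence is two-way good. Indeed, a reversed odd trace would repeat a position and give a cycle of the strategy with odd largest priority.

A \emph{mosaic tree} is a rooted tree of mosaics with the following properties. The nodes that contain any given element are connected, and adjacent mosaics have the same restriction to their common elements. The root claims $q_0$, and every demand in the tree is met at some node. A tree is \emph{regular} if it has finitely many subtrees up to renaming. The next lemma is proved in Appendix~\ref{app:char}.

\begin{lemma}\label{lem:tree}
Let $\B$ be the union of the structures in a mosaic tree, and assume it is non-empty.
\begin{enumerate}
\item If all infinite branches are good, then $\B\models\Aut$.
\item If the tree is regular and all infinite branches are two-way good, then an expansion of $\B$ by fresh predicates satisfies a GF-sentence that implies $\Aut$.
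\end{enumerate}
\end{lemma}

\paragraph{Building a bisimilar model.}
Let $\Aut$ be the automaton of a $\Sigma$-tame sentence $\vp_2$, let $\sigma=\sig(\vp_2)$, and let $\A$ be a $\Sigma$-structure. An \emph{anchor} for a mosaic on $s$ is a partial $(\Sigma\cap\sigma)$-isomorphism from $s$ onto a $\Sigma$-guarded subset of $\A$. A \emph{bridge} is a mosaic on two elements in which no true $\Sigma$-atom contains both elements, and which meets all its demands that contain both elements. Bridges are where tameness is used: their two ends can be anchored independently.

The game $\Gm(\A)$ is played by Builder and Spoiler. Builder starts with a mosaic on $\emptyset$ that claims $q_0$. From a mosaic $m$ on $s$ with anchor $h$, Spoiler has three kinds of moves.
\begin{enumerate}
\item He restricts $m$ and $h$ to a subset of $s$.
\item He picks a $\Sigma$-guarded superset of $h(s)$. Builder extends $(m,h)$ to an anchored mosaic with that image.
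\item He picks a demand $u$ of $m$ whose set of elements is $s$. Builder extends $(m,h)$ to an anchored mosaic that meets $u$. If $|s|\le1$, she may instead extend $m$ to a bridge $n$ that meets $u$. In that case Spoiler picks an element $b\notin s$ of $n$, and Builder continues with $n|\{b\}$ and an anchor of her choice.
\end{enumerate}
Builder loses if she cannot move. She wins an infinite play if its sequence of mosaics, including the bridges, is good. In the variant $\Gm^{\mathrm{fin}}(\A)$, the sequence must be two-way good.

Consecutive mosaics are related by restriction or extension. We can therefore name all elements by $1,\dots,w$, and plays become words over a finite alphabet. Put $\nu=|\Aut|\cdot w^w$. There are $2^{\mathrm{poly}(\nu)}$ mosaics. A B\"uchi automaton with $\mathrm{poly}(\nu)$ states can guess an odd trace or a reversed one. A B\"uchi automaton with $k$ states has an equivalent deterministic parity automaton with $2^{O(k\log k)}$ states and $O(k)$ priorities \cite{Pit}. So each of the two winning conditions is recognized by a deterministic parity automaton $\mathcal P$ with $2^{\mathrm{poly}(\nu)}$ states and $\mathrm{poly}(\nu)$ priorities.

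\begin{lemma}\label{lem:game}
Builder wins $\Gm(\A)$ iff $\A$ is $\Sigma$-bisimilar to a model of $\vp_2$. For finite $\A$, she wins $\Gm^{\mathrm{fin}}(\A)$ iff $\A$ is $\Sigma$-bisimilar to a finite model of $\vp_2$.
\end{lemma}
\begin{proof}
($\Leftarrow$) Let $\B\models\vp_2$, and let $\mathcal Z$ be a $\Sigma$-bisimulation from $\B$ to $\A$. Up to renaming, Builder plays pairs $(m_\B(s),f)$ where $f\in\mathcal Z$ has domain $s$. Move~1 preserves this form, and the back condition answers move~2.

In move~3, let $t\supseteq s$ be the set of elements of the guard that Verifier chooses at $u$. If $t$ is $\Sigma$-guarded, Builder uses the forth condition. Otherwise $|t|=2$ by tameness, and $|s|\le1$ because $s$ is $\Sigma$-guarded. No superset of $t$ is $\Sigma$-guarded. By tameness again, Verifier answers every demand that contains both elements of $t$ within $t$. So $m_\B(t)$ is a bridge, and $\mathcal Z$ supplies an anchor for each of its elements. The play is good, and it is two-way good if $\B$ is finite.

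($\Rightarrow$) Unfold a winning strategy into a tree, using fresh elements in every extension. A demand of an anchored node is met after moves~1 and~3. A demand of a bridge is met in the bridge or belongs to an adjacent anchored node. So we have a mosaic tree with good branches. Its union $\B$ satisfies $\vp_2$ by Lemma~\ref{lem:tree}.

For each element, the anchored nodes that contain it form a non-empty connected set. Hence the anchors combine to a map $h\colon B\to A$. Interpret $R\in\Sigma\setminus\sigma$ by the tuples that lie in an anchored node and are mapped into $R^\A$. Now every anchor is a partial $\Sigma$-isomorphism. Its domain is $\Sigma$-guarded, since move~2 can extend its image to an entire atom. Conversely, every $\Sigma$-guarded set of $\B$ lies in an anchored node, by the definition of bridges. By move~1 it is the domain of an anchor.

The anchors therefore satisfy the forth condition, as they all agree with $h$. For the back condition, given an anchor and a $\Sigma$-guarded $t\subseteq A$, restrict the anchor to the preimage of $t$ and apply move~2. Thus $\B\sim_\Sigma\A$.

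For finite $\A$, the product of $\Gm^{\mathrm{fin}}(\A)$ with $\mathcal P$ is a finite parity game. A positional winning strategy in it gives a regular tree. By Lemma~\ref{lem:tree}, an expansion of $\B$ satisfies a GF-sentence $\xi$ that implies $\vp_2$. So $\xi\wedge\chi_\A$ is satisfiable and has a finite model. This model is as required.
\end{proof}

\begin{lemma}\label{lem:theta}
In time $\mathrm{poly}(|\Sigma|)\cdot2^{\mathrm{poly}(\nu)}$ one can construct automata $\theta$ and $\theta^{\mathrm{fin}}$ over $\Sigma$, of width $w$, that hold in $\A$ iff Builder wins $\Gm(\A)$ and $\Gm^{\mathrm{fin}}(\A)$, respectively.
\end{lemma}
\begin{proof}
The main states are pairs $(m,z)$ of a mosaic on some $s\subseteq\{1,\dots,w\}$ and a state $z$ of $\mathcal P$. The priority is that of $z$, and the arguments $\bar x_s$ represent the anchor. For a mosaic $n$ on $t$, let $[n,z]$ be the conjunction of $(n,z)(\bar x_t)$ with the $(\Sigma\cap\sigma)$-literals true in $n$. Let $g_t$ say that $\bar x_t$ enumerates a $\Sigma$-guarded set without repetition. Write $zn$ for the successor of $z$ on the letter $n$. The rule of $(m,z)$ is the conjunction of
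\begin{align*}
&[n,zn] &&\text{for each restriction $n$ of $m$},\\
&\textstyle\forall\bar x_{t\setminus s}\bigl(g_t\to\bigvee_n[n,zn]\bigr) &&\text{for each $t\supseteq s$},\\
&\textstyle\bigvee_{t,n}\exists\bar x_{t\setminus s}(g_t\wedge[n,zn])\vee\bigvee_{n'}\bigwedge_b\exists x_b\,[n'_b,zn'n'_b] &&\text{for each $u$ as in move 3}.
\end{align*}
In the last two lines, $n$ ranges over the extensions of $m$ to $t$, and in the last line it must meet $u$. Further, $n'$ ranges over the bridges allowed in move~3, $b$ over their new elements, and $n'_b=n'|\{b\}$. The initial rule is the disjunction over Builder's opening moves.

The quantifiers become guarded when we distribute them over the at most $|\Sigma|w^w$ atoms that can witness $g_t$. Subformulas become auxiliary states of priority $0$, except that the conjunction for a bridge $n'$ gets the priority of $zn'$. The evaluation game is then the product of Builder's game with $\mathcal P$.
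\end{proof}

\begin{theorem}\label{thm:char}
Let $\vp_1,\vp_2$ be $\mu$GF-sentences, where $\vp_2$ is $\Sigma$-tame.
\begin{enumerate}
\item $\vp_1$ $\mu$GF$(\Sigma)$-entails $\vp_2$ iff every model of $\vp_1$ is $\Sigma$-bisimilar to a model of $\vp_2$.
\item $\vp_1$ finitely $\mu$GF$(\Sigma)$-entails $\vp_2$ iff every finite model of $\vp_1$ is $\Sigma$-bisimilar to a finite model of $\vp_2$.
\item For GF-sentences, both GF$(\Sigma)$-entailment and finite GF$(\Sigma)$-entailment are equivalent to the condition in Point~2.
\end{enumerate}
In each case, witnesses with $w$ variables suffice.
\end{theorem}
\begin{proof}
The conditions are sufficient by invariance. If the condition in Point~1 fails, then $\neg\theta$ is a witness, by Lemmas~\ref{lem:game} and~\ref{lem:theta}. If the condition in Point~2 fails for $\A$, then $\chi_\A$ is a witness over finite models. This witness is in GF, and for GF satisfiability coincides with finite satisfiability. Point~3 follows.
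\end{proof}

\begin{example}
The sentences $\vp_1=\forall x\exists y\,Rxy$ and $\vp_2=\exists x\,Bx\wedge\forall x(Bx\to\exists y(Ryx\wedge By))$ are used in \cite{JLMSW} to show that the condition in Point~1 does not characterize GF$^2$. Every finite model of $\vp_1$ has a cycle, on which we can make $B$ true. By Point~3, the extension is conservative in GF. It is not conservative in $\mu$GF, since $(\mathbb N,\mathrm{succ})$ violates the condition in Point~1.
\end{example}

\section{Decidability and Complexity}\label{sec:dec}

\begin{theorem}\label{thm:upper}
In GF and $\mu$GF, over arbitrary and over finite models, $\Sigma$-entailment of a $\Sigma$-tame sentence $\vp_2$ by a sentence $\vp_1$ is decidable in time
\[
2^{\,p(|\vp_1|+|\Sigma|)\cdot 2^{p(|\vp_2|\cdot w^w)}}
\]
for a polynomial $p$. It is thus in \textnormal{3}\Exp, and in \textnormal{2}\Exp{} for bounded width.
\end{theorem}
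\begin{proof}
By the previous section, we have to test $\vp_1\wedge\neg\theta$ for satisfiability or $\vp_1\wedge\neg\theta^{\mathrm{fin}}$ for finite satisfiability. It suffices to perform these tests for any automaton $\Aut$ of width $w$ in time $2^{\mathrm{poly}(|\Aut|w^w)}$. For sentences this is known \cite{GW,BB}. For automata it follows from Lemma~\ref{lem:tree}, by the following game.

Builder starts with a one-element mosaic for $\Aut$ that claims $q_0$. In each round Spoiler picks a demand $u$, and loses if there is none. The mosaic is restricted to the elements of $u$, and Builder extends it to one that meets $u$. Infinite plays must be good, or two-way good in the finite case.

If $\Aut$ has a (finite) model, Builder wins with canonical mosaics. Conversely, a positional winning strategy in the product with $\mathcal P$ unfolds into a regular mosaic tree. Lemma~\ref{lem:tree} and the finite model property of GF then give a (finite) model. The product has $2^{\mathrm{poly}(|\Aut|w^w)}$ positions and $\mathrm{poly}(|\Aut|w^w)$ priorities. A parity game with $M$ positions and $d$ priorities can be solved in time $M^{O(d)}$, which gives the bound.
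\end{proof}

The running time is only singly exponential in $|\vp_1|$ when $\vp_2$ and $w$ are fixed. Two applications decide $\Sigma$-inseparability of $\Sigma$-tame sentences. The bounds are tight even for the smallest possible change of signature, as we show in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
In GF and $\mu$GF, over arbitrary and over finite models, conservative extensions with a single new unary predicate are \textnormal{3}\Exp-hard for GF-sentences and \textnormal{2}\Exp-hard for GF$^{\,2}$-sentences.
\end{theorem}

Strong entailment quantifies over all extensions of $\Sigma$ by helper predicates, and these may guard arbitrarily large sets. In Appendix~\ref{app:strong} we show that one helper predicate of computable arity suffices. Theorem~\ref{thm:upper} then gives the following.

\begin{theorem}\label{thm:strong}
Strong GF$(\Sigma)$-entailment of a $\Sigma$-tame GF-sentence by a GF-sentence is decidable.
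\end{theorem}

A GF$(\Sigma)$-sentence is a uniform interpolant of $\vp$ iff it follows from $\vp$ and strongly GF$(\Sigma)$-entails $\vp$ \cite{JLMSW}. So uniform interpolants of $\Sigma$-tame GF-sentences can be recognized effectively. We can now state the classification.

\begin{theorem}\label{thm:main}
Let $\Delta$ be a set of predicates, and consider inputs with $\sig(\vp_2)\setminus\sig(\vp_1)\subseteq\Delta$. In GF and $\mu$GF, over arbitrary and over finite models, conservative extensions are
\begin{enumerate}
\item \textnormal{2}\Exp-complete if $\Delta=\emptyset$;
\item \textnormal{3}\Exp-complete if $\Delta\ne\emptyset$ and all its predicates have arity at most two;
\item undecidable otherwise.
\end{enumerate}
For every fixed bound $w\ge2$ on the width, Case~2 is \textnormal{2}\Exp-complete, and so are conservative extensions in $\mu$GF$^{\,2}$. Strong conservative extensions in GF are decidable exactly in Cases~1 and~2.
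\end{theorem}
\begin{proof}
Case~1 is the (finite) entailment problem $\vp_1\models\vp_2$ \cite{Gr,GW,BB}. Case~2 follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}, where a binary $D\in\Delta$ simulates a unary predicate by $Dxx$. For $\mu$GF$^2$, two-variable witnesses suffice by Theorem~\ref{thm:char}. The rest follows from Theorems~\ref{thm:ternary} and~\ref{thm:strong}.
\end{proof}

\section{Conclusion}

Conservative extensions in guarded logics can be decidable without a tree model property in the strict sense. It is enough that new guards connect at most two elements, and no larger bound will do. Fixed points and finite models leave the complexity unchanged, while a transitive or equivalence guard destroys decidability. For strong entailment we have proved only decidability, and only in GF. We leave open its exact complexity and its status in $\mu$GF. We have not considered counting quantifiers.

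\appendix

\section{Proofs for Section~\ref{sec:char}}\label{app:char}

We isolate the combinatorial part of Lemma~\ref{lem:tree}, which is used again in Appendix~\ref{app:strong}.

\begin{lemma}\label{lem:paths}
Let a rooted tree carry a summary $G_x$ at each node $x$. Assume that the nodes containing any given vertex are connected, and that adjacent nodes have the same edges between their common vertices. Let $G$ be the union of the $G_x$.
\begin{enumerate}
\item If $G$ has a path from $u\in G_x$ to $v\in G_y$ with largest label $c$, then it has such a path that is a trace along the simple path from $x$ to $y$. In particular, no cycle of $G$ has an odd largest label.
\item If all infinite branches are good, then $G$ has no odd path.
\item If the tree is regular and all infinite branches are two-way good, then there is an $N$ such that, for all odd $c$, every path with labels at most $c$ has at most $N$ edges labelled $c$.
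\end{enumerate}
\end{lemma}
\begin{proof}
1. After inserting loops labelled $0$, the path is a trace along a walk from $x$ to $y$ that may pause at nodes. Two consecutive edges at the same node can be merged. If the walk contains $z,z',z$, then the edge used at $z'$ has both ends in $G_z$. It thus belongs to $G_z$, and the three edges can be merged. Repeating these steps leaves a simple path.

For the other points, note that the nodes containing a vertex of a given path form a connected set. We call the topmost of them the \emph{top} of the path.

2. Take an odd path. After removing a prefix, its largest label $c$ is odd and occurs infinitely often. By Point~1, no vertex occurs infinitely often, so each $G_x$ is visited finitely often. The tops of the suffixes therefore descend along an infinite branch. We can choose nodes $y_0,y_1,\dots$ strictly down this branch and vertices $u_j\in G_{y_j}$ in their order on the path, with a $c$-edge between any two. Point~1 gives traces from $u_j$ to $u_{j+1}$ with largest label $c$. Merging them at the $y_j$ gives an odd trace, a contradiction.

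3. Let $K$ bound the number of vertices of the $G_x$. Let $M$ be the number of isomorphism types of subtrees with a marked vertex at the root. Take a finite path $\pi_0$ with labels at most $c$, and cut it into blocks at its $c$-edges. By Point~1, no vertex lies in two blocks.

Given a subpath $\pi_j$ made of consecutive blocks, let $x_j$ be its top, and pick $u_j\in G_{x_j}$ on $\pi_j$. At most $K$ blocks meet $G_{x_j}$. The other blocks of $\pi_j$ form at most $K+1$ intervals. Let $\pi_{j+1}$ be one with the most blocks. Then $x_{j+1}$ lies strictly below $x_j$.

If the number of blocks of $\pi_0$ exceeds a bound that depends only on $K$ and $M$, we obtain $x_0,\dots,x_M$. For some $j<l$, an isomorphism $\iota$ from the subtree at $x_j$ to the subtree at $x_l$ maps $u_j$ to $u_l$. These vertices lie in different blocks. By Point~1, a trace with largest label $c$ joins them, in one direction or the other, along the path between $x_j$ and $x_l$. Its images under the powers of $\iota$ combine to an odd trace or a reversed odd trace on an infinite branch. This is a contradiction.
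\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
The nodes that contain a given set of elements are connected and induce the same mosaic on it. So each mosaic carries an induced substructure of $\B$, and Lemma~\ref{lem:paths} applies to the summaries.

From a claim $q(\bar a)$, Verifier can ensure that the next move is an edge of $G$ labelled $\Omega(q)$. For demands, this holds because they are met. For universal rules, each true guard lies in some node, and that node also claims $q(\bar a)$. The Boolean cases are immediate. Claimed literals are true, so Point~1 follows from Lemma~\ref{lem:paths}(2).

For Point~2 and odd $c$, let $r_c(u)$ be the largest number of $c$-edges on a path from $u$ with labels at most $c$. By Lemma~\ref{lem:paths}(3), the vector $r(u)=(r_c(u))_c$ takes finitely many values. Write $r\succ_e r'$ if $r_c\ge r'_c$ for all odd $c\ge e$, with strict inequality if $c=e$. Every edge $u\xrightarrow{e}v$ satisfies $r(u)\succ_e r(v)$.

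Expand $\B$ by predicates $X_{q,r}$ that contain the tuples $\bar a$ for which $q(\bar a)$ is a claim with vector $r$. Nullary $X_{q,r}$ stand for their truth values. Obtain $\delta^r_q$ from $\delta_q$ by replacing each $p(\bar z)$ with the disjunction of all $X_{p,r'}\bar z$ such that $r\succ_{\Omega(q)}r'$. The expansion satisfies the GF-sentence
\[
X_{q_0,r(q_0)}\wedge\bigwedge_{q,r}\forall\bar x\,(X_{q,r}\bar x\to\delta^r_q(\bar x)).
\]
In any model of this sentence, Verifier can play while maintaining a true atom $X_{q,r}\bar a$. If the largest recurring priority $c$ were odd, then $r_c$ would eventually never increase and would decrease infinitely often. So she wins.
\end{proof}

\section{Proofs for Section~\ref{sec:dec}: Lower Bounds}\label{app:lower}

A \emph{branching system} consists of a finite set $T$ of tiles, a tile $t_0$, a relation $V\subseteq T^2$, and for each tile $t$ a list $\mn{Ch}(t)$ of non-empty sets of tiles. An \emph{$N$-solution} is a directed graph with nodes labelled by tiles such that
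\begin{itemize}
\item some node is labelled $t_0$;
\item for each node, with label $t$, there is a $Y\in\mn{Ch}(t)$ all of whose tiles occur at successors;
\item $(t,t')\in V$ whenever a walk of length $N$ leads from label $t$ to label $t'$.
\end{itemize}
By unravelling, a solution can be taken to be a tree. The next lemma is a variant of standard tiling results \cite{Chl}.

\begin{lemma}\label{lem:tiles}
Given a branching system and $n$ in unary, the existence of an $N$-solution is \textnormal{2}\Exp-hard for $N=2^n$ and \textnormal{3}\Exp-hard for $N=2^{2^n}$. The existence of a solution of a domino system is undecidable.
\end{lemma}
\begin{proof}
The two classes are alternating exponential and doubly exponential space \cite{CKS}. Take an alternating machine with binary branching that halts on all branches and uses fewer than $N$ cells on input $u$. Let halting configurations repeat forever. Spell a branch as $\#c_0\#c_1\cdots$ with $|c_j|=N-1$.

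A tile stores a letter with its two neighbours, the transition that produced the current configuration, and the state and scanned symbol once the head has been passed. Within $\#c_0\#$, it also stores the progress through the pattern ``initial configuration on $u$, padded with blanks''. The lists $\mn{Ch}$ update these data and guess the next letter. At the end of a configuration they select one applicable transition or all of them, according to the state. The relation $V$ pairs $t_0$ only with tiles for the second $\#$. It also requires the letter of the later tile to result from the three letters of the earlier tile under the stored transition. No tile contains the rejecting state. Then an $N$-solution exists iff there is an accepting computation tree.

For domino systems, use the same tiles for a deterministic machine, with $H$ in place of $\mn{Ch}$ and with no $V$-match if the head leaves the row. Let $\mn{First}$ consist of the tiles for $\#c_0$, and $\mn{Fin}$ of the other tiles whose letter carries the halting state. A solution exists iff the machine halts.
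\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N=2^{2^n}$. As in \cite{Gr}, tuples $\bar u\in\{o,i\}^n$ over two elements $o,i$ address the bits of a counter with $N$ values. We store these bits in a single unary predicate $P$, using auxiliary elements provided by $\vp_1$.

The signature $\Sigma$ of $\vp_1$ has unary predicates $O,I,C,Z,U_1,\dots,U_n$, and $T_t$ for $t\in T$. It also has predicates $K,S,F,G$ of arities $3$, $4$, $4+2n$, and $4+n$. Put
\[
\mn{adr}(\bar u)=\bigwedge_j(u_j=o\vee u_j=i),\qquad
\mn{reg}(\bar u,z)=Zz\wedge\bigwedge_j(U_jz\leftrightarrow u_j=i).
\]
The sentence $\vp_1$ states the following. Implications are universally closed and guarded by their first atom.
\begin{enumerate}
\item[(a)] $O,I,C,Z$ are pairwise disjoint. $Koix$ implies $Oo\wedge Ii\wedge Cx$ and that $x$ has exactly one tile. $Soixy$ implies $Koix\wedge Koiy\wedge x\ne y$.
\item[(b)] $\exists oix(Koix\wedge T_{t_0}x)$, and $Koix\wedge T_tx\to\bigvee_{Y\in\mn{Ch}(t)}\bigwedge_{t'\in Y}\exists y(Soixy\wedge T_{t'}y)$.
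\item[(c)] $Koix\to Foixx\,o\cdots o$ and $Soixy\to Foixy\,o\cdots o$. Moreover, $Foixy\bar v\to Foixy\bar v'$ whenever $\bar v'$ results from $\bar v$ by replacing one entry with $i$.
\item[(d)] $Foixx\bar u\bar v\wedge\mn{adr}(\bar u)\to\exists z(Goix\bar uz\wedge\mn{reg}(\bar u,z))$.
\end{enumerate}
Let $\mn{bit}(x,\bar u)=\exists z(Goix\bar uz\wedge\mn{reg}(\bar u,z)\wedge Pz)$. Reading $o$ as $0$ and $i$ as $1$, these bits give each $K$-triple a value below $N$. By (c), $F$ guards all pairs of addresses. So
\[
\mn{zero}(x)=\forall\bar u\bar v\bigl(Foixx\bar u\bar v\to(\mn{adr}(\bar u)\to\neg\mn{bit}(x,\bar u))\bigr)
\]
expresses the value $0$. Dropping the negation gives a formula $\mn{max}(x)$ for the value $N-1$. On $S$-tuples, incrementation is expressed by
\begin{align*}
\mn{succ}(x,y)=\exists\bar u\bar v\Bigl(&Foixy\bar u\bar v\wedge\mn{adr}(\bar u)\wedge\neg\mn{bit}(x,\bar u)\wedge\mn{bit}(y,\bar u)\\
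&\wedge\forall\bar v\bigl(Foixy\bar u\bar v\to(\mn{adr}(\bar v)\wedge\bar v<\bar u\to\mn{bit}(x,\bar v)\wedge\neg\mn{bit}(y,\bar v))\bigr)\\
&\wedge\forall\bar v\bigl(Foixy\bar u\bar v\to(\mn{adr}(\bar v)\wedge\bar u<\bar v\to(\mn{bit}(x,\bar v)\leftrightarrow\mn{bit}(y,\bar v)))\bigr)\Bigr),
\end{align*}
where $<$ is the quantifier-free comparison of addresses. Write $\mn{on}$ for $Po\wedge Pi\wedge Px$. The sentence $\vp_2$ is the disjunction, over all $(t,t')\notin V$, of
\begin{align*}
&\exists oix(Koix\wedge\mn{on}\wedge T_tx\wedge\mn{zero}(x))\\
&\wedge\forall oix\bigl(Koix\to(\mn{on}\to\exists y(Soixy\wedge((\mn{max}(x)\wedge T_{t'}y)\vee(Py\wedge\mn{succ}(x,y)))))\bigr).
\end{align*}
Both sentences have polynomial size, and $P$ is the only new predicate.

A \emph{defect} consists of elements $o,i,c_0,\dots,c_N$ with $Soic_jc_{j+1}$ for all $j<N$, such that the pair of tiles of $c_0$ and $c_N$ is not in $V$. Following the counter shows that every model of $\vp_1\wedge\vp_2$ has a defect. The absence of defects is expressed by a GF$(\Sigma)$-sentence $\psi$.

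Suppose there is an $N$-solution, and take it to be a tree. Use its nodes as $C$ and its edges for $S$. Add elements $o$ and $i$, and one $Z$-element for each combination of the $U_j$. Make $F$ and $G$ total. This gives a model of $\vp_1\wedge\psi$, so there is also a finite one. Hence $\psi$ is a witness in all four settings.

Suppose there is no $N$-solution, and let $\A\models\vp_1$. By (a) and (b), $\A$ has a defect $o,i,c_0,\dots,c_N$. Let $\B$ be the guarded unravelling of $\A$. Its nodes are the non-empty finite sequences of $\Sigma$-guarded sets. Each node carries a copy of the substructure on its last set, and shares with its parent exactly the copies of the common elements. Then $\B\sim_\Sigma\A$ \cite{GHO}, so $\B\models\vp_1$.

Put $s_j=\{o,i,c_j\}$ and follow the branch $s_0,\ s_0\cup s_1,\ s_1,\ s_1\cup s_2,\dots,s_N$. It carries copies $\hat o,\hat\imath,\hat c_0,\dots,\hat c_N$, which are pairwise distinct because $c_j\ne c_{j+1}$. For each $j<N$ and each address $\bar u$ of a $1$-bit of $j$, choose an element $z$ for $c_j$ and $\bar u$ by (d). Let $\hat z$ be its copy in the child $s_j\cup\{z\}$ of the node for $s_j$. Let $P$ consist of $\hat o,\hat\imath,\hat c_0,\dots,\hat c_{N-1}$ and all these $\hat z$.

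An element $\hat z$ chosen for $j$ shares no atom with any $\hat c_l$ for $l\ne j$, and its predicates $U_1,\dots,U_n$ determine its address. Hence $(\hat o,\hat\imath,\hat c_j)$ has value $j$ for $j<N$. By (a), these are the only $K$-triples that satisfy $\mn{on}$. So $\vp_2$ holds. Thus every model of $\vp_1$ is $\Sigma$-bisimilar to a model of $\vp_1\wedge\vp_2$. The extension is conservative in $\mu$GF, hence in GF, and by Theorem~\ref{thm:char} also over finite models.

For GF$^2$, take $N=2^n$ and replace addresses by indices $j\le n$. Delete $o,i,O,I,F$ and (c), so that $K$ is unary and $S,G$ are binary. Let $\mn{reg}_j(z)$ say that $Zz$ holds and that $U_j$ is the only one of $U_1,\dots,U_n$ true at $z$. Replace (d) by $Kx\to\bigwedge_j\exists z(Gxz\wedge\mn{reg}_j(z))$, and put $\mn{bit}_j(x)=\exists z(Gxz\wedge\mn{reg}_j(z)\wedge Pz)$. Now $\mn{zero}$, $\mn{max}$, and $\mn{succ}$ are Boolean combinations of bits, so two variables suffice. The argument is unchanged.
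\end{proof}

\section{Proofs for Section~\ref{sec:dec}: Strong Entailment}\label{app:strong}

Let $\vp_1,\vp_2$ be GF-sentences, where $\vp_2$ is $\Sigma$-tame, and let $\sigma=\sig(\vp_2)$. Witnesses cannot use predicates from $\sigma\setminus\Sigma$, so we may rename these in $\vp_1$. We may then add $\sig(\vp_1)$ to $\Sigma$. We compute a number $k$ with the following property: if strong entailment fails, then there is a witness over $\Sigma\cup\{Q\}$, where $Q$ is fresh and $k$-ary. Together with Theorem~\ref{thm:upper}, this proves Theorem~\ref{thm:strong}.

In this appendix, \emph{guarded} means $\Sigma$-guarded. The automata for $\vp_1$ and $\vp_2$ have no infinite plays, so we give all states priority $0$. A \emph{type} is a mosaic in which all pairs of claims are joined by an edge. Adding edges turns every mosaic into a type, and canonical mosaics into \emph{canonical types}.

Let $\A$ be a $\Sigma$-structure. A \emph{colour} of a guarded set $s$ is a $\vp_2$-type on $s$ that agrees with $\A$ on $\Sigma\cap\sigma$. A \emph{colouring} assigns colours to the guarded sets and commutes with restriction. There are two kinds of \emph{items}: the colours of a guarded set $s$, which are \emph{located} at $s$, and a symbol $\langle n\rangle$, located at $\emptyset$, for each one-element type $n$ up to renaming. An item is \emph{over} $s$ if it is located at a subset of $s$.

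A \emph{refutation} of $\A$ assigns ranks from a finite set of natural numbers to some items, including all colours of $\emptyset$ that claim $q_0$. It also gives each ranked item one of the following reasons, where \emph{earlier} means ranked with a smaller rank.
\begin{enumerate}
\item[(R1)] The item is $\langle n\rangle$, and every colour that is a copy of $n$ is earlier.
\item[(R2)] The item is a colour $m$ of $s$, with a specified demand $u$ whose set of elements is $s$. Every colour that extends $m$ and meets $u$ is earlier. If $|s|\le1$, then also every type $n$ that is a bridge, extends $m$, and meets $u$ has an element $b\notin s$ such that $\langle n|\{b\}\rangle$ is earlier.
\item[(R3)] The item is a colour $m$ of $s$, and every colouring that gives $s$ the colour $m$ uses an earlier colour.
\end{enumerate}
The refutation is \emph{$k$-local} if, in each instance of (R3), the statement already holds for colourings of the guarded subsets of some set $X\supseteq s$ with $|X|\le k$.

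\begin{lemma}\label{lem:s1}
If strong entailment fails, then some finite model of $\vp_1$ has a refutation.
\end{lemma}
\begin{proof}
Entailment fails for some $\Sigma'\supseteq\Sigma$ with $\Sigma'\cap\sigma\subseteq\Sigma$. By Theorem~\ref{thm:char} and Lemma~\ref{lem:game}, Builder does not win her game for $\Sigma'$ on some finite model of $\vp_1$. In its $\Sigma$-reduct, rank items one at a time for as long as some unranked item has a reason. Suppose a colour of $\emptyset$ that claims $q_0$ stays unranked. We show that Builder wins.

Since (R3) does not apply, every unranked colour is part of a colouring without ranked colours. Builder always maintains such a colouring. On a $\Sigma'$-guarded set $t$, she plays the type formed by the union of the colours of the guarded subsets of $t$. This is a type because the colours agree on intersections and every atom lies in one of them. She can thus answer moves~1 and~2 without changing the colouring.

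In move~3 the current set consists of the elements of a claim, so it is guarded and the current type is its colour. Neither (R2) nor (R1) applies to an unranked item. So Builder can answer with an unranked colour, or with a bridge each of whose new elements can be anchored as an unranked colour. She then switches to a colouring without ranked colours that contains it. All priorities are $0$, so she wins, a contradiction.
\end{proof}

\begin{lemma}\label{lem:s2}
If some model $\A$ of $\vp_1$ has a $k$-local refutation, then there is a witness in GF$(\Sigma\cup\{Q\})$.
\end{lemma}
\begin{proof}
Interpret $Q$ as $A^k$, and let $\ell$ exceed all ranks. Let $\psi$ be the conjunction of the GF$(\Sigma\cup\{Q\})$-sentences of guarded quantifier depth at most $\ell$ that hold in $\A$. There are finitely many up to equivalence. Suppose $\B\models\vp_2\wedge\psi$. Then we can perform $\ell$ back or forth steps between $\B$ and $\A$, starting from the empty map.

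We maintain a partial isomorphism $f$ from $\B$ onto a guarded set of $\A$ that carries the canonical type of its domain to a ranked colour $m$. This holds for the empty map. We show that one step lowers the rank, which gives a contradiction.

Let the reason for $m$ be (R2), with demand $u$. Let $t$ be the set of elements of the guard that Verifier chooses for the corresponding demand in $\B$. Since $m$ is not earlier than itself, it does not meet $u$, so $t$ properly contains the domain of $f$. If $t$ is guarded, extend $f$ to a $\Sigma$-atom containing $t$, or just to $t$ if $|t|=1$, and restrict to $t$. This gives an earlier colour. Otherwise the canonical type $n$ of $t$ is a bridge, as in Lemma~\ref{lem:game}. Then $\langle n|\{b\}\rangle$ is earlier for some $b$, and by (R1) a forth step to $\{b\}$ gives an earlier colour.

If the reason is (R3), take a back step to the set $X$, which is guarded by $Q$. The canonical types of $\B$ induce a colouring of the guarded subsets of $X$. It uses an earlier colour, and we restrict the map to the corresponding set.
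\end{proof}

It remains to make refutations local. We use the Ramsey theorem for finite models of Hubi\v cka and Ne\v set\v ril \cite{HN}. It states that for finite linearly ordered structures $\D_0,\D$ with relations and partial functions, and for every $c$, there is such a structure $\R$ in which every $c$-colouring of the copies of $\D_0$ is constant within some copy of $\D$. Applying it once for each quantifier-free type gives the following.
\begin{itemize}
\item[($*$)] For all $\D,r,c$ there is a finite $\R$ such that, for every $c$-colouring of its tuples of length at most $r$, there is a copy of $\D$ in which the colour of a tuple depends only on its quantifier-free type.
\end{itemize}
This remains true with constants (cf.\ \cite{BPT}). To see this, regard the constants of $\D$ as a tuple $\bar d$, and take $\R$ for length $r+|\bar d|$. If each interpretation $\bar e$ of the constants in $\R$ had a bad colouring $c_{\bar e}$, then $\bar e\bar t\mapsto c_{\bar e}(\bar t)$ would contradict the choice of $\R$. A suitable $\R$ can be found by exhaustive search.

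\begin{lemma}\label{lem:s3}
One can compute a number $k$ such that, if a finite model $\A$ of $\vp_1$ has a refutation, then some model of $\vp_1$ has a $k$-local refutation.
\end{lemma}
\begin{proof}
\emph{Patterns.} The \emph{label} of a guarded set records its $\Sigma$-atoms, its canonical $\vp_1$-type, and which items located at it are ranked and for what reason. Add the ranks to $\A$ as new elements, and fix a linear order that extends the order of the ranks. Add relations that give the labels of enumerated guarded sets. Add partial functions that send an enumerated guarded set to the ranks of the items located at it, using constants for $\emptyset$. For guarded $s$, let $\A_s$ be this structure with constants for the elements of $s$.

The \emph{pattern over $s$} of a guarded set $t$ is the quantifier-free type in $\A_s$ of its increasing enumeration. It determines $t\cap s$, the labels and patterns of the subsets of $t$, and all rank comparisons among the items over $s$ or over $t$.

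Let $\D_s$ be the substructure of $\A_s$ generated by one set of each pattern. Up to isomorphism, it belongs to a finite list that can be computed from $\vp_1,\vp_2,\Sigma$. For each structure on the list, fix a structure as in ($*$), with $r=w$ and with $c$ exceeding the number of $\vp_2$-types on subsets of $\{1,\dots,w\}$. Let $k$ be the largest of their sizes, and let $\R_s$ be the one for $\D_s$.

Call a subset of $\R_s$ \emph{active} if it has the pattern over $s$ of a guarded set of $\A$. The active sets are closed under subsets, include $s$, and realize every such pattern. They carry labels, items, and ranks, which are compared in the order of $\R_s$.

\emph{Reasons (R3) at $s$ remain valid for colourings of the active sets of $\R_s$.} Suppose such a colouring gives $s$ the colour $m$ and uses no earlier colour. By ($*$), there is a copy of $\D_s$ in which the colour of an active set, read along its increasing enumeration, depends only on its pattern. Give each guarded set of $\A$ the colour of its pattern. This commutes with restriction, because a pattern determines the patterns of subsets. It gives $s$ the colour $m$. It uses no earlier colour, because patterns record comparisons with the rank of $m$. Hence (R3) is not the reason for $m$ in $\A$.

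\emph{The new model.} We build a tree whose root is a copy of $\R_\emptyset$. For each active set $t$ of a copy of $\R_s$, let $t'$ be a guarded set of $\A$ with the same pattern over $s$, chosen once for each $s$ and pattern. Add a copy of $\R_{t'}$ as a child. Identify its constants for $t'$ with $t$, in order, and keep it disjoint otherwise. Parent and child agree on labels and rank comparisons over $t$, as both copy them from $t'$ in $\A$. The tree is regular.

Let $\A^*$ consist of the elements of the active sets and the $\Sigma$-atoms in their labels. Each guarded set of $\A^*$ is active in some node. Conversely, let $t$ be active. The child attached at $t$ realizes the patterns of all guarded supersets of $t'$. So $t$ is guarded in $\A^*$, and every $\vp_1$-demand with element set $t$ is met in that child. Verifier can therefore stay within the claims of the $\vp_1$-types, and $\A^*\models\vp_1$.

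\emph{The new ranks.} In each node, form a summary on the ranked items. Put $u\xrightarrow{0}v$ if the ranks are equal, and $u\xrightarrow{1}v$ if $v$ is earlier. These summaries satisfy the assumptions of Lemma~\ref{lem:paths}.

Consider a branch with nodes $\R_{s_0},\R_{s_1},\dots$. Apart from its first vertex, a trace along a suffix consists of items $u_j$ over the attaching sets. They correspond to items $u'_j$ over $s_j$ in $\A$. In $\R_{s_j}$, the next attaching set has the pattern of $s_{j+1}$ over $s_j$. So $u_j$ and $u_{j+1}$ compare in the same way as $u'_j$ and $u'_{j+1}$ do in $\A$. As $\A$ has finitely many ranks, the trace has finitely many edges labelled $1$. The same holds for reversed traces, so the branch is two-way good.

By Lemma~\ref{lem:paths}(3), the number of $1$-edges on paths is bounded. Give each ranked item, as its new rank, the largest number of $1$-edges on a path that starts at it. An item that is earlier than another in some node is then earlier in $\A^*$.

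The same items at $\emptyset$ are ranked as in $\A$. Each comparison required by (R1) or (R2) concerns items over a single guarded set. That set copies a guarded set of $\A$, so these reasons remain valid. Each reason (R3) at a set $t$ is valid within the child attached at $t$, which has at most $k$ elements. We have obtained a $k$-local refutation of $\A^*$.
\end{proof}

Lemmas~\ref{lem:s1}, \ref{lem:s3}, and~\ref{lem:s2} show that strong GF$(\Sigma)$-entailment coincides with GF$(\Sigma\cup\{Q\})$-entailment. This completes the proof of Theorem~\ref{thm:strong}.

\end{document}
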